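\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Fb}{\mathbf F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Degenerate magnetic ground states]{Thin tube limit and magnetic ground states\\ of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification (2020): 35P15, 35J25, 35Q56, 81Q10}

\begin{document}

\begin{abstract}
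We consider the Neumann Laplacian with a uniform magnetic field in smooth, bounded, simply connected planar domains. We prove that its lowest eigenvalue can have any finite multiplicity, at any energy below a universal fraction of the field. As a consequence, a simple ground state can approximate any local solution of the eigenvalue equation, and can carry a prescribed pattern of vortices and antivortices. The domains are assembled from discs and thin tubes, starting from a level crossing of Little--Parks type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The magnetic Laplacian in a simply connected domain}
Let $\Om\subset\R^2$ be a bounded, simply connected domain and let $\Fb(x)=\frac12(-x_2,x_1)$, so that $\operatorname{curl}\Fb=1$. For $B>0$, the closed quadratic form
\[
H^1(\Om;\C)\ni u\mapsto\int_\Om|(\nabla-iB\Fb)u|^2\,dx
\]
defines the Neumann realization $\mathcal L_\Om^B$ of $-(\nabla-iB\Fb)^2$. Its eigenvalues, repeated according to multiplicity, are denoted by $\lambda_1(\Om,B)\le\lambda_2(\Om,B)\le\cdots$. They satisfy
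\begin{equation}\label{eq:scaling}
\lambda_k(\Om,B)=B\,\lambda_k(\sqrt B\,\Om,1)\,.
\end{equation}

\subsection{Normal states}
In the Ginzburg--Landau model, $\lambda_1(\Om,B)$ decides whether the normal state is stable. At the threshold, the superconducting order parameter bifurcates from the space of ground states (see \cite{FH-b}). The dimension of this space is therefore the number of modes that compete at the onset of superconductivity.

\subsection{The multiplicity problem}
Without a field the ground state is simple. With a uniform field, the following is known.
\begin{itemize}
\item In a disc, the lowest eigenvalue is double at the crossings of consecutive angular momenta, and simple otherwise \cite{SJ,HL,LS}.
\item It is simple for large $B$ if the curvature of $\partial\Om$ has a unique, non-degenerate maximum \cite{FH-a}.
\item In a thin ring of any shape, with a field of the order of the inverse thickness, Helffer and Kachmar \cite{HK} proved that the multiplicity is at most two.
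\end{itemize}
On closed surfaces, Colin de Verdi\`ere and Torki \cite{CT}, Besson, Colbois and Courtois \cite{BCC} and Erd\H os \cite{E} constructed magnetic ground states of large multiplicity. They are free to choose the field, the metric or an electric potential. In planar domains with holes, the multiplicity produced by Aharonov--Bohm fluxes is studied in \cite{HHOO}.

This leaves open the basic case of superconductivity, with a flat metric, a uniform field, no potential and no hole. \emph{Is the multiplicity of $\lambda_1(\Om,B)$ bounded among simply connected domains?} We know of no earlier example in which it exceeds two.

\subsection{Main results}
The answer is negative.

\begin{thm}\label{thm:mult}
There is a universal constant $c>0$ with the following property. For every $B>0$, every $\lambda\in(0,cB)$ and every integer $m\ge1$, there is a smooth, bounded, simply connected domain $\Om\subset\R^2$ such that
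\[
\lambda=\lambda_1(\Om,B)=\cdots=\lambda_m(\Om,B)<\lambda_{m+1}(\Om,B)\,.
\]
Moreover, there is $\eta>0$ such that every list $a_1\le\cdots\le a_m$ in $(\lambda-\eta,\lambda+\eta)$ is the list of the first $m$ eigenvalues of a small smooth deformation of $\Om$.
\end{thm}

The construction also shows that being a ground state imposes no local restriction beyond the equation.

\begin{thm}\label{thm:local}
Let $B>0$ and $\lambda\in(0,cB)$. Let $\mathcal D$ be a finite union of disjoint closed discs, and let $u$ solve $-(\nabla-iB\Fb)^2u=\lambda u$ near $\mathcal D$. For all $k\in\mathbb N$ and $\eta>0$, there is a smooth, bounded, simply connected domain $\Om\supset\mathcal D$ such that $\lambda_1(\Om,B)=\lambda$ is simple and has an eigenfunction $\psi$ with $\|\psi-u\|_{C^k(\mathcal D)}<\eta$.
\end{thm}

\begin{cor}\label{cor:vortex}
Let $B,\lambda$ be as above. Given distinct points $y_1,\dots,y_N\in\R^2$, signs $d_1,\dots,d_N\in\{-1,1\}$ and a small $r>0$, there is a smooth, bounded, simply connected domain whose ground state is simple, has energy $\lambda$, and has exactly one zero, of degree $d_j$, in each disc $\{|x-y_j|\le r\}$.
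\end{cor}

\subsection{Remarks}
\begin{enumerate}
\item {\bf The thin domain limit.}\\
One of our ingredients resembles the method of \cite{HK}. There a thin ring is reduced to an operator on a circle, which is diagonalized in Fourier modes, and the flux makes two consecutive modes cross. We use a necklace of small resonating discs, tied by thin tubes to a central disc. A similar crossing occurs without a hole (Lemma~\ref{lem:two}). The other ingredient, which we believe to be new, is an induction (Lemma~\ref{lem:three}). A double ground state is used to cancel one of the $m$ channels that couple two ground states of multiplicity $m$, and this gives multiplicity $m+1$.

\item {\bf Comparison with constructions on graphs.}\\
We preserve multiplicities under perturbation by means of the strong Arnold hypothesis of Colin de Verdi\`ere \cite{CdV2}. It is usually applied to domains modelled on a graph \cite{CdV1,CLZ}. For magnetic operators on graphs, a large stable multiplicity requires large tree-width, and hence many cycles \cite{CdV3}. Our domains are modelled on trees, so we have to retain couplings that vanish in the graph limit. For an exact cancellation of tunneling in a magnetic double well, see \cite{FSW}.

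\item {\bf Antivortices.}\\
Antivortices in a uniform field were predicted numerically for the square in \cite{Ch}. Corollary~\ref{cor:vortex} produces them rigorously in other domains. Runge approximation, which enters Theorem~\ref{thm:local}, was used to prescribe nodal sets in \cite{EP}.

\item {\bf What is not proved.}\\
We do not optimize $c$, and we say nothing about energies $\lambda\ge cB$. Our domains are far from convex, and their area roughly doubles from $m$ to $m+1$. We do not know whether the multiplicity is bounded among convex domains.
\end{enumerate}

\subsection*{Notation}
By \eqref{eq:scaling} we may take $B=1$, and we write $\lambda_1(\Om)=\lambda_1(\Om,1)$. The energy $\lambda$ is fixed, and
\[
Q_\Om(u,v)=\int_\Om\Big((\nabla-i\Fb)u\cdot\overline{(\nabla-i\Fb)v}-\lambda u\bar v\Big)dx\,,\qquad Q_\Om[u]=Q_\Om(u,u)\,.
\]
A domain is \emph{admissible} if it is bounded, simply connected, and bounded by finitely many smooth arcs that meet at non-zero interior angles. Slits are allowed. The embedding $H^1\subset L^2$ is then compact. The open disc of center $0$ and radius $R$ is $D_R$.

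\section{Stable domains and the thin tube limit}

\subsection{Transversal families}
Let $y\mapsto H(y)$ be a $C^1$ family of Hermitian matrices. We call it \emph{$q$-transversal at $y_0$} if $H(y_0)\ge0$, $\dim\ker H(y_0)=q$, and every Hermitian form on $\ker H(y_0)$ is the restriction of a directional derivative of $H$ at $y_0$. We use two facts.
\begin{itemize}
\item[(T1)] The property is unchanged if $H$ is replaced by $T^*HT$, with $T(y)$ invertible and $C^1$, or by its Schur complement with respect to a positive definite block.
\item[(T2)] If $H$ is $q$-transversal at $y_0$ and $H_n\to H$ in $C^1$ near $y_0$, then for large $n$ the family $H_n$ is $q$-transversal at a point $y_n$, and $y_n\to y_0$.
\end{itemize}
For (T1), the terms containing $dT$ vanish on the kernel, and a Schur complement is obtained by such a congruence. For (T2), the Schur complement on $\ker H(y_0)$ is a submersion vanishing at $y_0$, so the implicit function theorem applies.

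\subsection{Deformations}\label{ss:def}
Let $X_\alpha$ be finitely many smooth vector fields on $\R^2$ with bounded derivatives, and let $\Phi_t=\mathrm{id}+\sum t_\alpha X_\alpha$. For small real $t$ we set
\[
Q^t_\Om(u,v)=Q_{\Phi_t(\Om)}(u\circ\Phi_t^{-1},v\circ\Phi_t^{-1})\,,\qquad u,v\in H^1(\Om)\,.
\]
The coefficients of this form are rational in $t$. So it extends holomorphically to a complex ball around $0$, on which
\[
|Q_\Om^t(u,v)-Q_\Om(u,v)|\le C|t|\,\|u\|_{H^1}\|v\|_{H^1}\,.
\]
The ball and $C$ depend only on $\lambda$, on the fields, and on a disc containing $\Om$. We write $\dot Q_X$ for the derivative at $t=0$ along a field $X$.

\begin{defn}
An admissible domain $\Om$ is \emph{$m$-stable} if $Q_\Om\ge0$, its kernel $E$ has dimension $m$, and every Hermitian form on $E$ equals $\dot Q_X|_E$ for some $X$.
\end{defn}

In particular $\lambda$ is then the lowest eigenvalue, with multiplicity $m$. The definition requires only $m^2$ fields, and they can be supported in any neighborhood of $\overline\Om$. By gauge invariance, it is preserved by translations and rotations.

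Suppose that $H^1(\Om)=E\oplus\cH'$, where $E$ is any finite dimensional space and $Q_\Om$ is coercive on the closed subspace $\cH'$. For $e\in E$ and small complex $t$, the Lax--Milgram theorem gives a unique $v^t(e)\in e+\cH'$ such that $Q^t_\Om(v^t(e),w)=0$ for all $w\in\cH'$. The \emph{reduced matrix} $F(t)(e,e')=Q_\Om^t(v^t(e),e')$ is holomorphic in $t$. For real $t$ and $w\in\cH'$,
\begin{equation}\label{eq:red}
Q_\Om^t[v^t(e)+w]=F(t)[e]+Q_\Om^t[w]\,,\qquad dF(t)[e]=(dQ_\Om^t)[v^t(e)]\,.
\end{equation}
Consequently,
\begin{equation}\label{eq:crit}
F\text{ is $q$-transversal at }t\quad\Longrightarrow\quad\Phi_t(\Om)\text{ is $q$-stable,}
\end{equation}
by means of the fields $X_\alpha\circ\Phi_t^{-1}$.

\subsection{Persistence of stability}

\begin{lem}\label{lem:pers}
Let $\Om$ be $m$-stable by means of $X_1,\dots,X_{m^2}$. Let $\Om_n$ be admissible domains in a fixed disc such that:
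\begin{itemize}
\item[(i)] each compact subset of $\Om$ lies in $\Om_n$ for large $n$;
\item[(ii)] for each $u\in H^1(\Om)$ there are $u_n\in H^1(\Om_n)$ with $(u_n,\nabla u_n)\to(u,\nabla u)$ in $L^2(\R^2)$, all functions being extended by zero;
\item[(iii)] for some $c_0>0$, we have $Q_{\Om_n}[w_n]\ge c_0\|w_n\|^2_{H^1(\Om_n)}-o(1)$ whenever $w_n$ is bounded in $H^1(\Om_n)$ and tends to $0$ in $L^2_{\rm loc}(\Om)$.
\end{itemize}
Then there are $t_n\to0$ such that $\Phi_{t_n}(\Om_n)$ is $m$-stable for large $n$. Every ground state of $\Om$ is a limit in $L^2_{\rm loc}(\Om)$ of ground states of these domains.
\end{lem}

\begin{proof}
Any sequence $w_n$ bounded in $H^1(\Om_n)$ has a subsequence converging in $L^2_{\rm loc}(\Om)$ to some $w\in H^1(\Om)$. Along it, for $u_n$ as in (ii),
\begin{equation}\label{eq:weak}
Q_{\Om_n}(u_n,w_n)\to Q_\Om(u,w)\,.
\end{equation}
Let $E=\ker Q_\Om$, and let $\cH_n'\subset H^1(\Om_n)$ consist of the functions orthogonal to $E$ in $L^2(\Om\cap\Om_n)$.

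We claim that $Q_{\Om_n}$ is uniformly coercive on $\cH'_n$ for large $n$. Otherwise, along a subsequence, there are $w_n\in\cH_n'$ of norm one with $\limsup Q_{\Om_n}[w_n]\le0$ and with a limit $w\perp E$. Approximate $w$ by $\tilde w_n$ as in (ii). By \eqref{eq:weak} and (iii),
\[
Q_{\Om_n}[w_n]\ge Q_\Om[w]+c_0\|w_n-\tilde w_n\|_{H^1}^2-o(1)\,.
\]
Hence $w=0$ and $\|w_n\|_{H^1}\to0$, a contradiction.

Choose approximations $e_n$ of $e\in E$ as in (ii), linearly in $e$. They span a complement of $\cH'_n$. By \eqref{eq:weak}, the functional $Q_{\Om_n}(e_n,\cdot)$ tends to $0$ in norm, so $\|v^0(e_n)-e_n\|_{H^1}\to0$. The reduced matrices $F_n$ thus satisfy $F_n(0)\to0$ and $\partial_{t_\alpha}F_n(0)\to\dot Q_{X_\alpha}|_E$. The limits of the derivatives form a basis of the Hermitian forms on $E$.

The $F_n$ are holomorphic and uniformly bounded on a fixed ball, so their second derivatives are uniformly bounded near $0$. The inverse function theorem gives real $t_n\to0$ with $F_n(t_n)=0$ and $dF_n(t_n)$ invertible. We conclude by \eqref{eq:crit}. The ground states are $v^{t_n}(e_n)\circ\Phi_{t_n}^{-1}$.
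\end{proof}

\subsection{Thin tubes and smoothing}
Let $A$ be a smooth domain with $\overline A\cap\overline{D_R}=\emptyset$. A \emph{link} is a segment $\ell$ of length $|\ell|<\pi/(2\sqrt\lambda)$ that joins $\partial A$ to $\partial D_R$, is transversal to both, and has no other point in $\overline A\cup\overline{D_R}$. For small $d>0$, let $A^d$ be the domain obtained by attaching to $A$ the tube of half-width $d$ around $\ell$ that runs from $\partial A$ to $\partial D_R$. The far end of the tube is an arc of $\partial D_R$.

\begin{lem}\label{lem:tube}
If $A$ is $m$-stable, then for small $d$ the domain $A^d$ becomes $m$-stable after a deformation that tends to the identity as $d\to0$. This deformation, and the fields that give stability, can be supported in any fixed neighborhood of $\overline A$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:pers} along any sequence $d\to0$. Condition (i) is clear, and (ii) follows by extending $u$ to $H^1(\R^2)$.

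Let $w_d$ be as in (iii). By compactness, $w_d\to0$ in $L^2(A)$ and in $L^2(\partial A)$. The tube is foliated by segments parallel to $\ell$, of length at most $L_d$, where $L_d\to|\ell|$. On each of them, with origin on $\partial A$, the function $\varphi=|w_d|$ satisfies
\[
\|\varphi\|_{L^2}\le\frac{2L_d}\pi\|\varphi'\|_{L^2}+\sqrt{L_d}\,\varphi(0)\,.
\]
Integrating across the tube and using the diamagnetic inequality, we get
\[
\|w_d\|_{L^2(A^d)}\le\frac{2L_d}\pi\,\|(\nabla-i\Fb)w_d\|_{L^2(A^d)}+o(1)\,.
\]
Since $\lambda(2|\ell|/\pi)^2<1$, condition (iii) follows.
\end{proof}

\begin{lem}\label{lem:smooth}
If $\Om$ is $m$-stable, there are smooth $m$-stable domains in every neighborhood of $\overline\Om$. They can be chosen to contain any given compact subset of $\Om$, with ground states that approximate those of $\Om$ in $L^2_{\rm loc}(\Om)$.
\end{lem}

\begin{proof}
Let $f:D_1\to\Om$ be a conformal map and $\Om_n=f(D_{r_n})$ with $r_n\uparrow1$. Conditions (i) and (ii) of Lemma~\ref{lem:pers} are clear.

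Near a point $\zeta_0$ mapped to a corner of opening $\pi\alpha\in(0,2\pi]$, the function $|f'(\zeta)|$ is comparable to $|\zeta-\zeta_0|^{\alpha-1}$, and it is locally bounded elsewhere \cite[Theorems~3.5 and~3.9]{P}. Hence $|f'|^2\in L^p(D_1)$ for some $p>1$.

If $w_n$ is as in (iii), then $w_n\circ f$ has bounded Dirichlet integral on $D_{r_n}$ and is bounded in $L^2(D_{1/2})$. So its norm in $L^s(D_{r_n})$ is bounded for every $s<\infty$. By H\"older's inequality, the mass of $w_n$ outside $f(D_r)$ is small, uniformly in $n$, for $r$ close to $1$. Thus $\|w_n\|_{L^2(\Om_n)}\to0$, which gives (iii).
\end{proof}

\section{Reduction to a matrix}

\subsection{The Green function of the disc}
Suppose that $\lambda<\lambda_1(D_R)$, and let $z=R^2/2$ be the flux through $D_R$ divided by $2\pi$. For $n\in\Z$, let $f_n$ be the solution, regular at $0$, of
\begin{equation}\label{eq:radial}
-f''-\frac1rf'+\Big(\frac nr-zr\Big)^2f=2z\lambda f\,,\qquad 0<r\le1\,.
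\end{equation}
Since $Q_{D_R}$ is coercive, $f_n(1)\neq0$ and $\sigma_n:=f_n'(1)/f_n(1)>0$. We set
\[
G(\theta)=\frac1{2\pi}\sum_{n\in\Z}\frac{e^{in\theta}}{\sigma_n}\,.
\]
We parametrize $\partial D_R$ by the angle $\theta$, and $\langle\phi,g\rangle$ denotes the extension of $\int\phi\bar g\,d\theta$ by duality. For $\phi\in H^{-1/2}$, the solution $u$ of $Q_{D_R}(u,v)=\langle\phi,v\rangle$, $v\in H^1(D_R)$, has trace $G*\phi$.

\begin{lem}\label{lem:green}
We have $\sigma_n=|n|+\cO(1)$. The function $G$ is smooth away from $2\pi\Z$, and
\[
\pi G(\theta)=-\log|2\sin(\theta/2)|+G_1(\theta)\,,
\]
where $G_1$ is continuous and $|G_1^{(k)}(\theta)|\le C_k|\theta|^{1-k}\big|\log|\theta|\big|$ for $k\ge1$ and $0<|\theta|\le\frac12$. These quantities extend holomorphically, with uniform bounds, to a complex neighborhood of $(z,\lambda)$. The value $\lambda=0$ is allowed.
\end{lem}

\begin{proof}
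For $n=\pm\nu$ with $\nu\ge0$, write $f_n=r^\nu\sum_{k\ge0}a_kr^{2k}$, with $a_0=1$, $a_{-1}=0$ and
\[
4k(k+\nu)a_k=-2z(\pm\nu+\lambda)a_{k-1}+z^2a_{k-2}\,.
\]
This makes sense for complex $z$, $\lambda$ and $\operatorname{Re}\nu\ge1$. We have $|a_k|\le Ck^{-1}(|a_{k-1}|+|a_{k-2}|)$, and $a_k\to(\mp z/2)^k/k!$ as $|\nu|\to\infty$. Therefore
\[
\sigma_{\pm\nu}-\nu=2\sum ka_k\Big/\sum a_k
\]
is bounded and holomorphic in a half-plane $\operatorname{Re}\nu>\nu_0$. By Cauchy's estimates, the $j$-th differences of $1/\sigma_n-1/|n|$ are $\cO(|n|^{-2-j})$. For $n\ne0$, these numbers are twice the Fourier coefficients of $G_1$. A dyadic decomposition and summation by parts give
\[
|G_1^{(k)}(\theta)|\le C\sum_{l\ge0}2^{l(k-1)}\min\big(1,(2^l|\theta|)^{-k}\big)\,,\qquad 0<|\theta|\le\pi\,,
\]
which implies the stated bounds.
\end{proof}

\subsection{The model matrix}
Fix distinct angles $\theta_1,\dots,\theta_p$, called \emph{ports}, and positive integers $m_1,\dots,m_p$, called \emph{orders}. Let $\Gamma(R)$ be the Hermitian block matrix with $\Gamma_{jj}=0$ and, for $i\ne j$,
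\[
(\Gamma_{ij})_{kl}=\partial_\theta^k\partial_{\theta'}^l\,G(\theta-\theta')\big|_{(\theta_i,\theta_j)}\,,\qquad 0\le k<m_i\,,\quad 0\le l<m_j\,.
\]
The \emph{model matrix} is
\begin{equation}\label{eq:model}
H(K,R)=K-\Gamma(R)\,,\qquad K=K_1\oplus\cdots\oplus K_p\,,
\end{equation}
where $K_j$ is an arbitrary Hermitian $m_j\times m_j$ matrix.

\begin{prop}\label{prop:glue}
Suppose that $\lambda<\lambda_1(D_R)$ and that $H$ is $q$-transversal at $(K^0,R)$. For $j=1,\dots,p$, let $A_j$ be a smooth $m_j$-stable domain, joined to the point $Re^{i\theta_j}$ by a link $\ell_j$. Assume that the sets $\overline{A_j}\cup\ell_j$ are pairwise disjoint. Then every neighborhood of $\overline{D_R}\cup\bigcup_j(\overline{A_j}\cup\ell_j)$ contains a smooth $q$-stable domain.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:glue}}~

\medskip\noindent{\bf Step 1: The windows.}
We apply Lemma~\ref{lem:tube} with a small $d$, which is fixed from now on, and we again call $A_j$ the resulting domains. Each $A_j$ shares an arc around $\theta_j$ with $\partial D_R$. It is $m_j$-stable by means of $m_j^2$ fields that vanish near $\overline{D_R}$ and near the other $\overline{A_i}$. Let $E_j=\ker Q_{A_j}$.

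The elements of $E_j$ are smooth up to the interior of the arc. By Holmgren's theorem, none of them except $0$ vanishes on a subarc. Functions whose Wronskian vanishes on an interval are linearly dependent on a subinterval. So the Wronskian of the traces of a basis of $E_j$ is non-zero on a dense open subset of the arc.

We shift all the $\theta_j$ by the same small angle, which does not change $\Gamma$, so that each Wronskian is non-zero at $\theta_j$. With $s=\theta-\theta_j$, this means that
\begin{equation}\label{eq:jet}
E_j\ni e\mapsto\big(\partial_s^ke|_{s=0}\big)_{0\le k<m_j}\in\C^{m_j}\quad\text{is bijective.}
\end{equation}

For small $a>0$, we open the windows $\omega_j=\{Re^{i\theta}:|\theta-\theta_j|<a\}$ and set
\[
\Om^a=D_R\cup\bigcup_j(A_j\cup\omega_j)\,.
\]
This domain is admissible. An element of $H^1(\Om^a)$ is a collection of $H^1$ functions on $D_R,A_1,\dots,A_p$ whose traces agree on the windows.

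We deform $\Om^a$ with the fields of the $A_j$, with parameters $t_j\in\R^{m_j^2}$, and with the dilation $X_0(x)=x$, with parameter $t_0$. Let $\cH_j'\subset H^1(A_j)$ be the $L^2$-orthogonal complement of $E_j$. Let $v_j^t$ and $F_j(t_0,t_j)$ be as in Subsection~\ref{ss:def}, for $A_j$ alone. Then $F_j(0)=0$ and $\partial_{t_j}F_j(0)$ is invertible.

The functional $Q^t_{A_j}(v_j^t(e),\cdot)$ is the $L^2$ scalar product with an element of $E_j$. By elliptic regularity, $v_j^t(e)$ is smooth near the port and depends continuously on $t$ in every $C^k$ norm there. Hence \eqref{eq:jet} also holds for $e\mapsto v_j^t(e)$, with a uniformly bounded inverse, for $t$ in a small complex ball $\mathcal B$.

All the estimates below are uniform in $t\in\mathcal B$ and in $a$. For a holomorphic family of operators we write $Y^\sharp(t)=Y(\bar t)^*$.

\medskip\noindent{\bf Step 2: An exact formula for the reduced matrix.}
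Let $\cT_j$ be the space of traces on $\omega_j$, with the norm
\[
\|g\|_a=\inf\{\|u\|_{H^1(D_R)}:u=g\text{ on }\omega_j\}\,,
\]
and let $\cT_j^*$ be its antidual. The trace theorem, a logarithmic cut-off and a cut-off at scale $a$ give, respectively,
\begin{equation}\label{eq:norms}
\|g\|_{L^2(\omega_j)}\le C\|g\|_a\,,\qquad
\|g\|_a\le\frac{C\|g\|_{C^1}}{|\log a|^{1/2}}\,,\qquad
\Big\|g-\sum_{k<m}g^{(k)}(0)\frac{s^k}{k!}\Big\|_a\le Ca^m\|g\|_{C^{m}}\,.
\end{equation}
Put $\cH'=H^1(D_R)\oplus\bigoplus_j\cH_j'$ and $\cT=\bigoplus_j\cT_j$. Consider the jump operator
\[
J:\cH'\to\cT\,,\qquad J(u,w_1,\dots,w_p)=\big((u-w_j)|_{\omega_j}\big)_j\,.
\]
It is uniformly bounded, as one sees by reflecting $w_j$ across the circle near the port. It has a uniformly bounded right inverse, obtained by taking $w_j=0$ and using fixed cut-offs around the ports.

Let $\mathcal Q^t:\cH'\to(\cH')^*$ be the operator given by the sum of the deformed forms. Its real part is coercive. Therefore
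\[
\cK=J(\mathcal Q^t)^{-1}J^*:\cT^*\to\cT
\]
is uniformly bounded and satisfies $\operatorname{Re}\langle\phi,\cK\phi\rangle\ge c_0\|\phi\|^2$ for some $c_0>0$. The same holds for its diagonal blocks $\cK_j$. We write $\cK=\cK_{\rm d}+\cK_{\rm o}$, with $\cK_{\rm d}=\bigoplus\cK_j$. Only the disc contributes to the off-diagonal part $\cK_{\rm o}$. Its blocks have the smooth kernel $G(\theta-\theta')$ of the disc of radius $(1+t_0)R$.

Let $V_je=v_j^t(e)|_{\omega_j}$ and $V=\bigoplus V_j$. Every element of $H^1(\Om^a)$ can be written uniquely as $\big(u,(v_j^t(e_j)+w_j)_j\big)$, where $y=(u,(w_j)_j)\in\cH'$ satisfies $Jy=Ve$. For real $t$, its energy is $\sum F_j[e_j]+\mathcal Q^t[y]$, by \eqref{eq:red}. For fixed $e$, the minimum is attained at
\begin{equation}\label{eq:min}
y=(\mathcal Q^t)^{-1}J^*\cK^{-1}Ve\,.
\end{equation}
So the reduced matrix of $\Om^a$, relative to the subspace $\ker J$, is $F=\bigoplus F_j+V^\sharp\cK^{-1}V$. The resolvent identity turns this into
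\begin{equation}\label{eq:F}
F=\bigoplus_j\widetilde F_j-(\cK_{\rm d}^{-1}V)^\sharp\big(\cK_{\rm o}-\cK_{\rm o}\cK^{-1}\cK_{\rm o}\big)\cK_{\rm d}^{-1}V\,,\qquad
\widetilde F_j=F_j+V_j^\sharp\cK_j^{-1}V_j\,.
\end{equation}
By \eqref{eq:norms}, $\|V_j\|\to0$ as $a\to0$. Hence $\widetilde F_j\to F_j$.

\medskip\noindent{\bf Step 3: The flux through a window is a multipole.}
Fix $j$ and put $m=m_j$. For $e\in E_j$, let $\phi=\cK_j^{-1}V_je$ and
\[
T_je=\mu=\big(\langle\phi,s^k/k!\rangle\big)_{0\le k<m}\,.
\]
Note that $\|T_j\|\to0$ as $a\to0$. By \eqref{eq:norms}, for every smooth $g$,
\begin{equation}\label{eq:taylor}
\Big|\langle\phi,g\rangle-\sum_{k<m}\mu_k\overline{g^{(k)}(0)}\Big|\le Ca^m\|\phi\|\,\|g\|_{C^m}\,.
\end{equation}
A polynomial of degree less than $m$, with coefficient vector of norm one, has $L^2(-a,a)$ norm at least $C^{-1}a^{m-1/2}$. So \eqref{eq:jet} and \eqref{eq:norms} give, for small $a$,
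\[
a^{m-1/2}|e|\le C\|V_je\|_{L^2(\omega_j)}\le C\|V_je\|_a\le C\|\phi\|\,.
\]
We now take $g=V_je=\cK_j\phi$ in \eqref{eq:taylor}, and obtain
\[
c_0\|\phi\|^2\le C|\mu||e|+Ca^m\|\phi\||e|\le Ca^{1/2-m}|\mu|\,\|\phi\|+Ca^{1/2}\|\phi\|^2\,.
\]
Thus $a^m\|\phi\|\le Ca^{1/2}|\mu|$ for small $a$. In particular $T_j$ is invertible. By \eqref{eq:taylor}, the operator $\Psi_j=\cK_j^{-1}V_jT_j^{-1}$ satisfies
\begin{equation}\label{eq:multipole}
\Big|\langle\Psi_j\mu,g\rangle-\sum_{k<m_j}\mu_k\overline{g^{(k)}(0)}\Big|\le Ca^{1/2}|\mu|\,\|g\|_{C^{m_j}}\,.
\end{equation}

Let $T=\bigoplus T_j$ and $\Psi=\bigoplus\Psi_j$. We apply \eqref{eq:multipole} in both variables of $G(\theta-\theta')$, and find that $\Psi^\sharp\cK_{\rm o}\Psi\to\Gamma((1+t_0)R)$. Moreover, $\cK_{\rm o}\Psi\mu$ is bounded in $C^1$ near the ports, so it tends to $0$ in $\cT$ by \eqref{eq:norms}. Formula \eqref{eq:F} becomes
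\begin{equation}\label{eq:F2}
F=\bigoplus_j\widetilde F_j-T^\sharp\big(\Gamma((1+t_0)R)+\mathcal E_a(t)\big)T\,,
\end{equation}
where $\mathcal E_a\to0$ uniformly on $\mathcal B$.

\medskip\noindent{\bf Step 4: Choice of the parameters.}
By holomorphy, the convergences $\widetilde F_j\to F_j$, $T_j\to0$ and $\mathcal E_a\to0$ hold in $C^1$ on a smaller ball. From now on $t$ is real. For $(K,t_0)$ near $(K^0,0)$, consider the equations
\[
\widetilde F_j(t_0,t_j)=T_j(t_0,t_j)^*\,K_j\,T_j(t_0,t_j)\,,\qquad j=1,\dots,p\,.
\]
They are $C^1$-small perturbations of $F_j(t_0,t_j)=0$, and $\partial_{t_j}F_j(0)$ is invertible. So for small $a$ they have solutions $t_j=t_j^a(K,t_0)$, defined on a fixed neighborhood of $(K^0,0)$. These converge in $C^1$ to functions of $t_0$ alone that vanish at $t_0=0$.

With this choice, \eqref{eq:F2} reads
\[
F=T^*\big(H(K,(1+t_0)R)-\mathcal E_a\big)T\,,
\]
and $\mathcal E_a\to0$ in $C^1$ as a function of $(K,t_0)$. By (T2) and (T1), $F$ is $q$-transversal at a point $t^a$, and $t^a\to0$. By \eqref{eq:crit}, the domain $\Phi_{t^a}(\Om^a)$ is $q$-stable. Lemma~\ref{lem:smooth} finishes the proof.\qed

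\section{Spectral analysis of the model matrix}

\subsection{Fourier modes}
The next lemma is contained in the work of Helffer and Nicoleau \cite{HN}. We include a short proof.

\begin{lem}\label{lem:cross}
For $\lambda=0$, there is $z_0\in(1,2)$ at which $\sigma_0=\sigma_1<\sigma_n$ for all $n\ne0,1$, and $\partial_z(\sigma_0-\sigma_1)\ne0$.
\end{lem}

\begin{proof}
We have
\[
\sigma_n=\min_{f(1)=1}\int_0^1\Big(|f'|^2+\Big(\frac nr-zr\Big)^2|f|^2\Big)r\,dr\,.
\]
The test function $f=1$ gives $0<\sigma_0<z^2/4$. Hence $\sigma_0=z-1$ at some $z_0\in(1,2)$.

For $n\ge0$, put $g=f_n'-(n/r+zr)f_n$. A direct computation gives
\[
g'+\Big(\frac{n+1}r+zr\Big)g=-(4n+2)zf_n\,,
\]
and shows that $g$ is a regular solution of \eqref{eq:radial} with index $n+1$. Evaluating at $r=1$, we get
\[
(\sigma_{n+1}+n+1+z)(n+z-\sigma_n)=(4n+2)z\,.
\]
At $z_0$ this yields $\sigma_1=z_0-1$ and $\sigma_2=2(z_0-1)$. Since $z_0<2$, a comparison of the potentials gives $\sigma_n>\sigma_2$ for $n\ge3$, and $\sigma_n>\sigma_0$ for $n<0$.

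Finally, $f_n$ is a function of $\sqrt z\,r$, so \eqref{eq:radial} implies $2z\,\partial_z\sigma_n=(n-z)^2-\sigma_n^2$. At $z_0$ we obtain $2z_0\,\partial_z(\sigma_0-\sigma_1)=2z_0-1\ne0$.
\end{proof}

\subsection{A necklace of ports}

\begin{lem}\label{lem:two}
There are an integer $p\ge3$ and $c_1>0$ such that the following holds for $0<\lambda<c_1$. With the ports $\theta_j=2\pi j/p$, all of order one, the family $H$ is $2$-transversal at some $(K,R)$ with $R<2$ and $\lambda<\lambda_1(D_R)$.
\end{lem}

\begin{proof}
For integers $k\in(-p/2,p/2]$, let $e_k=(e^{ik\theta_j})_j\in\C^p$ and
\[
h_k=\frac1{\sigma_k}+\sum_{l\ne0}\Big(\frac1{\sigma_{k+lp}}-\frac1{|l|p}\Big)\,.
\]
By Lemma~\ref{lem:green}, $h_k=1/\sigma_k+\cO(1/p)$, uniformly in $k$ and in a complex neighborhood of $(z,\lambda)=(z_0,0)$.

If $\theta_j\notin2\pi\Z$, then $\sum_ke^{ik\theta_j}=0$, and so $2\pi G(\theta_j)=\sum_kh_ke^{ik\theta_j}$. Thus the $e_k$ are eigenvectors of $\Gamma$. The eigenvalues are $ph_k/2\pi$, up to an additive constant independent of $k$.

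Fix $p$ large. By Lemma~\ref{lem:cross}, for all small $\lambda$ the function $h_0-h_1$ has a simple zero $z$ near $z_0$, at which $h_0=h_1>h_k$ for $k\ne0,1$. Take $R=\sqrt{2z}$, and take for $K$ the largest eigenvalue of $\Gamma(R)$ times the identity. Then $H\ge0$, with kernel spanned by $e_0$ and $e_1$.

In this basis, the derivative with respect to $K_j$ has diagonal entries $1$ and off-diagonal entries $e^{\pm i\theta_j}$. Since $p\ge3$, these matrices span all Hermitian matrices with equal diagonal entries. The derivative with respect to $R$ has distinct diagonal entries. This proves transversality.
\end{proof}

\subsection{Three close ports}

\begin{lem}\label{lem:three}
Let $m\ge2$ and $\lambda<\lambda_1(D_R)$. Take the ports $\theta_1=\frac\pi2-\delta$, $\theta_2=\frac\pi2+\delta$ and $\theta_3=\frac\pi2$, of orders $m$, $m$ and $2$. For all small $\delta>0$, the family $H$ is $(m+1)$-transversal at some $(K,R)$.
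\end{lem}

\begin{proof}
{\bf Step 1: Rescaling.}
Put $g(s,s')=\pi G(\delta(s-s'))$. By Lemma~\ref{lem:green},
\begin{equation}\label{eq:g}
g(s,s')=L-\log|s-s'|+\cO(\delta|\log\delta|)\,,\qquad L=|\log\delta|+G_1(0)\in\R\,,
\end{equation}
in every $C^k$ norm on compact sets away from the diagonal. After a diagonal congruence, $\Gamma$ is the matrix of the derivatives of $g$ at the points $s_1=-1$, $s_2=1$, $s_3=0$. We set
\[
W=\Gamma_{12}\,,\qquad U=\Gamma_{13}\,,\qquad U'=\Gamma_{32}\,.
\]

\medskip\noindent{\bf Step 2: The matrix $Z=U'W^{-1}U$.}
We show that $W$ is invertible for small $\delta$, and that
\begin{equation}\label{eq:Z}
Z=\begin{pmatrix}L+\cO(1)&-(2m-1)\\[2pt] 2m-1&-2m(m-1)\end{pmatrix}+\cO(1/L)\,.
\end{equation}
The entries of $Z$ are the derivatives $\partial_s^k\partial_{s'}^l$ at $(0,0)$, for $k,l\in\{0,1\}$, of the function
\[
\mathcal Z(s,s')=\sum_{0\le i,j<m}\partial_2^jg(s,1)\,(W^{-1})_{ji}\,\partial_1^ig(-1,s')\,.
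\]
One step of Gauss elimination, with pivot $g(-1,1)$, gives $\mathcal Z=\mathcal Z^0+\mathcal Z^1$. Here
\[
\mathcal Z^0(s,s')=\frac{g(s,1)\,g(-1,s')}{g(-1,1)}=L-\log|s-1|-\log|s'+1|+\log2+\cO(1/L)\,.
\]
The function $\mathcal Z^1$ is defined like $\mathcal Z$, with $g$ replaced by $g^1=g-\mathcal Z^0$ and with $1\le i,j<m$.

Let $\chi(s)=(s+1)/(s-1)$. Near each of the points $(-1,1)$, $(0,1)$ and $(-1,0)$, it follows from \eqref{eq:g} that, in every $C^k$ norm,
\[
g^1(s,s')=-\log\Big|1-\frac{\chi(s)}{\chi(s')}\Big|+\cO(1/L)=\sum_{n\ge1}\frac1n\,\frac{\chi(s)^n}{\chi(s')^n}+\cO(1/L)\,.
\]
The function $g^1$ vanishes for $s=-1$ and for $s'=1$. Therefore $\mathcal Z^1$ does not change if the derivatives at $-1$ and at $1$ are taken in the local coordinates $\chi(s)$ and $1/\chi(s')$. In these coordinates, the matrix to be inverted is an invertible diagonal matrix plus $\cO(1/L)$. So $W$ is invertible, and
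\[
\mathcal Z^1(s,s')=\sum_{n=1}^{m-1}\frac1n\,\frac{\chi(s)^n}{\chi(s')^n}+\cO(1/L)\,.
\]
Since $\chi'(0)/\chi(0)=2$, we obtain \eqref{eq:Z}.

\medskip\noindent{\bf Step 3: Cancelling one channel.}
For a Hermitian $2\times2$ matrix $S$, let $N(S)=W+USU'$. Then
\[
\det N(S)=\det W\,\det(I+SZ)\,.
\]
We claim that there is $S>0$ at which $\det N$ vanishes and has a differential mapping onto $\C$.

Let $P=(i\epsilon,1)^{\mathsf T}$, with $\epsilon$ real and $|\epsilon|\le L^{-3/4}$, and let $\zeta(\epsilon)=P^*ZP$. Since $L$ is real, \eqref{eq:Z} gives, as $\delta\to0$,
\[
\operatorname{Re}\zeta=-2m(m-1)+o(1)\,,\qquad\operatorname{Im}\zeta(0)=\cO(1/L)\,,\qquad\partial_\epsilon\operatorname{Im}\zeta=4m-2+o(1)\,.
\]
So $\zeta$ is real and negative at some $\epsilon_0$ in this range.

For $S=\tau PP^*$ we have $\det(I+SZ)=1+\tau\zeta(\epsilon)$. This function of $(\tau,\epsilon)$ vanishes at $\epsilon=\epsilon_0$, $\tau=-1/\zeta(\epsilon_0)>0$, and its Jacobian there is non-zero. By the implicit function theorem, the zero persists, with non-zero Jacobian, for $S=\tau PP^*+\eta I$ and small $\eta>0$. The claim follows.

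At this $S$ the adjugate of $N$ is non-zero, so $N$ has rank $m-1$. Let $\alpha$ and $\beta$ span $\ker N^*$ and $\ker N$. The differential of $\det N$ is a non-zero multiple of $\alpha^*(dN)\beta$. Hence
\begin{equation}\label{eq:onto}
\alpha^*(dN)\beta\quad\text{takes all complex values as $S$ varies.}
\end{equation}

\medskip\noindent{\bf Step 4: Conclusion.}
Take $K_3=S^{-1}>0$. The Schur complement of $H$ with respect to the third block is
\[
H'=\begin{pmatrix}K_1'&-N(S)\\-N(S)^*&K_2'\end{pmatrix}\,,\qquad K_1'=K_1-USU^*\,,\quad K_2'=K_2-U'^*SU'\,.
\]
We may use $(K_1',K_2',S)$ as parameters. Choose $K_1'=(NN^*)^{1/2}$ and $K_2'=(N^*N)^{1/2}$.

Write $N=\sum_{i<m}\nu_i\alpha_i\beta_i^*$, with $\nu_i>0$ and $1\le i\le m-1$, for the singular value decomposition. Then $H'\ge0$, and its kernel has the basis
\[
(\alpha_1,\beta_1),\ \dots,\ (\alpha_{m-1},\beta_{m-1}),\quad k_1=(\alpha,0),\quad k_2=(0,\beta)\,.
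\]
So the kernel has dimension $m+1$.

The variations of $K_1'$ produce all Hermitian forms on the kernel that have $k_2$ in their radical. The variations of $K_2'$ produce all those that have $k_1$ in their radical. Together they give every form that vanishes on the pair $(k_1,k_2)$. By \eqref{eq:onto}, the variations of $S$ give every complex value on this pair. Thus $H'$ is $(m+1)$-transversal, and so is $H$, by (T1).
\end{proof}

\section{Proof of Theorems~\ref{thm:mult} and~\ref{thm:local}}

\subsection{Proof of Theorem~\ref{thm:mult}}
We construct a smooth $m$-stable domain $\Om_m$ for every $m$. The conditions imposed on $\lambda$ along the way do not depend on $m$, and they define $c$.

\medskip\noindent{\bf Step 1: The case $m=1$.}
For small $b$, the eigenvalue $\lambda_1(D_1,b)$ is simple and analytic in $b$, and regular perturbation theory gives $\lambda_1(D_1,b)=b^2/8+\cO(b^4)$. By \eqref{eq:scaling}, $\lambda_1(D_\rho)=\rho^2/8+\cO(\rho^6)$, with a positive derivative for small $\rho>0$. So for all small $\lambda$ there is a $1$-stable disc $\Om_1$, whose radius tends to $0$ with $\lambda$.

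\medskip\noindent{\bf Step 2: The case $m=2$.}
Let $p$ and $R$ be given by Lemma~\ref{lem:two}. On each ray of angle $2\pi j/p$, we center a translate of $\Om_1$ at distance $1$ from $D_R$, and we link it radially to $D_R$. Since $p$ is a universal integer, these discs are disjoint for small $\lambda$. Proposition~\ref{prop:glue} gives a smooth $2$-stable domain $\Om_2\subset D_4$.

\medskip\noindent{\bf Step 3: From $m$ to $m+1$.}
We require $\lambda<\lambda_1(D_1)$ and $\lambda<(\pi/22)^2$. Suppose that $\Om_m$ has been constructed for some $m\ge2$. Choose translates $A_1,A_2$ of $\Om_m$ and $A_3$ of $\Om_2$ such that
\begin{align*}
&A_1\subset\{x_1>10\}\,,&&(10,3)\in\partial A_1\,,\\
&A_2\subset\{x_1<-10\}\,,&&(-10,3)\in\partial A_2\,,\\
&A_3\subset\{x_2>5\}\,,&&(0,5)\in\partial A_3\,.
\end{align*}
Since $\Om_2\subset D_4$, the set $A_3$ lies in $\{|x_1|\le8\}$.

Take $R=1$ and the ports of Lemma~\ref{lem:three}, with $\delta$ small. Join the three marked boundary points to $e^{i\theta_1}$, $e^{i\theta_2}$ and $e^{i\theta_3}$ by segments. These have length less than $11$ and are transversal at both ends, so they are links. The sets $\overline{A_j}\cup\ell_j$ are pairwise disjoint. Lemma~\ref{lem:three} and Proposition~\ref{prop:glue} give a smooth $(m+1)$-stable domain $\Om_{m+1}$.

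\medskip\noindent{\bf Step 4: Splitting the eigenvalue.}
By analytic perturbation theory, the first $m$ eigenvalues of $\Phi_t(\Om_m)$ are, for small $t$, those of a Hermitian matrix $M(t)$ that depends smoothly on $t$. It satisfies $M(0)=\lambda I$, and $\partial_{t_\alpha}M(0)$ is the matrix of $\dot Q_{X_\alpha}$ in an orthonormal basis of ground states. By stability, $M$ is a submersion at $0$. So its range contains every real diagonal matrix close to $\lambda I$.\qed

\subsection{Proof of Theorem~\ref{thm:local}}
As $R\to\infty$, $\lambda_1(D_R)$ tends to the de Gennes constant $\Theta_0\approx0.59$ (see \cite{FH-b}), and $\lambda<(\pi/22)^2<\Theta_0$. Let $\mathcal D'$ be a union of slightly larger disjoint closed discs, near which $u$ is still a solution. Fix $R$ such that $\mathcal D'\subset D_R$ and $\lambda<\lambda_1(D_R)$. By interior elliptic estimates, it suffices to approximate $u$ in $L^2(\mathcal D')$.

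\medskip\noindent{\bf Step 1: Approximation by multipoles.}
The solution in $D_R$ with Neumann datum $\phi$ is $\int\mathcal G(\cdot,\theta')\phi(\theta')\,d\theta'$, where
\[
\mathcal G(re^{i\theta},\theta')=\frac1{2\pi}\sum_{n\in\Z}\frac{f_n(r/R)}{\sigma_nf_n(1)}\,e^{in(\theta-\theta')}\,.
\]
On $\mathcal D'$ the terms of this series decay exponentially, so $\mathcal G$ is analytic in $\theta'$. We claim that $u$ lies in the closed span, in $L^2(\mathcal D')$, of the functions $\partial_{\theta'}^l\mathcal G(\cdot,0)$, $l\ge0$.

Let $h\in L^2(\mathcal D')$ be orthogonal to all these functions, and let $w=(\mathcal L^1_{D_R}-\lambda)^{-1}h$. The trace of $w$ is $\theta'\mapsto\int h\,\overline{\mathcal G(\cdot,\theta')}\,dx$. It is analytic and vanishes to infinite order at $0$, so it is zero. Thus $w$ has zero Cauchy data, and it vanishes on the connected set $D_R\setminus\mathcal D'$. Integration by parts gives $\int h\bar u\,dx=0$, which proves the claim.

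We may therefore assume that $u=\sum_{l<m}\mu_l\,\partial^l_{\theta'}\mathcal G(\cdot,0)$, for some $m$ and some $\mu\in\C^m\setminus\{0\}$.

\medskip\noindent{\bf Step 2: Realizing the multipole.}
We link a translate of $\Om_m$ to $D_R$ at the single port $\theta_1=0$, of order $m$. Here $\Gamma=0$, and $H=K_1$ is $m$-transversal at $K_1=0$. In the proof of Proposition~\ref{prop:glue} we have $\cK_{\rm o}=0$, and we may take $K_1=0$ and $t_0=0$, so that $F=0$.

By \eqref{eq:min}, the ground state associated with $e=T^{-1}\mu$ is, in $D_R$, the solution with Neumann datum $\Psi_1\mu$. By \eqref{eq:multipole}, it converges uniformly on $\mathcal D'$, as $a\to0$, to $\sum_l\mu_l\,\partial^l_{\theta'}\mathcal G(\cdot,\theta_1)$. Here $\theta_1$ is the shifted port, which is as close to $0$ as we wish. Lemma~\ref{lem:smooth} then gives a smooth $m$-stable domain $\Om\supset\mathcal D'$ with a ground state $\psi_0\ne0$ that is arbitrarily close to $u$ in $L^2(\mathcal D')$.

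\medskip\noindent{\bf Step 3: Removing the degeneracy.}
Let $\Pi\ge0$ be a Hermitian form on the ground states of $\Om$ whose kernel is $\C\psi_0$. By stability, for small $\epsilon>0$ there is a real $t=\cO(\epsilon)$ with $F(t)=\epsilon\Pi$. By \eqref{eq:red}, $\lambda$ is then the lowest eigenvalue of $\Phi_t(\Om)$, and it is simple. Its eigenfunction $v^t(\psi_0)\circ\Phi_t^{-1}$ tends to $\psi_0$ in $L^2(\mathcal D')$ as $\epsilon\to0$.\qed

\subsection{Proof of Corollary~\ref{cor:vortex}}
Separation of variables around $y_j$, followed by a gauge transformation, gives a solution of the eigenvalue equation with a non-degenerate zero of degree $d_j$ at $y_j$. For small $r$, this solution is injective on $\{|x-y_j|\le r\}$ with non-vanishing Jacobian, and the discs are disjoint. Any function close enough to it in $C^1$ has exactly one zero in this disc, of the same degree. We apply Theorem~\ref{thm:local} with $k=1$ to the union of the discs.\qed

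\end{document}
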